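\documentclass[11pt]{amsart}
\usepackage{amssymb, tikz}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Shelling by degrees]{Shelling the complex of non-crossing diagonals by vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braun and Ehrenborg showed that the complex of non-crossing diagonals of a
polygonal region is a sphere if the region is convex and a ball otherwise.  We
give a short proof.  List the vertices from left to right and sort the
triangulations lexicographically by their degree sequences.  A single flip
shows that this order is a shelling, with or without holes or collinear
vertices.
\end{abstract}

\maketitle

A \textit{polygonal region} $P$ is a compact connected region of the plane
bounded by $h+1$ disjoint simple closed polygonal curves.  We write $n$ for its
total number of vertices, and call $P$ an \textit{$n$-gon} when $h=0$.  A
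\textit{diagonal} is a segment that joins two vertices and otherwise lies in
the interior of $P$.  Collinear vertices are allowed.  A vertex is
\textit{reflex} if the interior angle of $P$ there is at least $\pi$, and an
$n$-gon is \textit{convex} if it has no reflex vertex.

A \textit{triangulation} of $P$ is a maximal set of pairwise non-crossing
diagonals.  We take for granted the classical facts that a triangulation has
$n+3h-3$ elements, and that it cuts $P$ into triangles, each containing no
vertex of $P$ besides its three corners.

\begin{Definition}{\rm (\cite{BE})}
The {\em complex of non-crossing diagonals} $\theta(P)$ is the simplicial
complex whose faces are the sets of pairwise non-crossing diagonals of~$P$.
\end{Definition}

The facets of $\theta(P)$ are the triangulations, so $\theta(P)$ is pure of
dimension $n+3h-4$.  In the convex case M.\ Haiman and C.\ Lee realized it as
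the boundary of a polytope; see \cite{Lee}.  This note gives a simpler proof of
the two theorems below.

\begin{Theorem}\label{polygon}{\rm (B.\ Braun and R.\ Ehrenborg, \cite{BE})}
Let $P$ be an $n$-gon.  Then $\theta(P)$ is homeomorphic to the sphere
$S^{n-4}$ if $P$ is convex, and to the ball $B^{n-4}$ if it is not.
\end{Theorem}

\begin{Theorem}\label{region}{\rm (B.\ Braun and R.\ Ehrenborg, \cite{BE})}
Let $P$ be a polygonal region with $n$ vertices and $h\geq 1$ holes.  Then
$\theta(P)$ is homeomorphic to the ball $B^{n+3h-4}$, and the boundary of this
ball contains all the vertices of~$\theta(P)$.
\end{Theorem}

The proof in \cite{BE} collapses $\theta(P)$ by discrete Morse theory, shows by
induction on links that it is a manifold, and applies a theorem of Whitehead.
Holes are treated by cutting and perturbing $P$, and convex polygons by gluing
two balls.  S.\ Devadoss, R.\ Shah, X.\ Shao and E.\ Winston \cite{DSSW} proved
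the weaker statement that the dual complex is contractible.

The closest work to ours concerns the complex of non-crossing graphs on a
planar point set, in which $\theta(P)$ occurs as a link.  D.\ Orden and F.\
Santos \cite{OS} obtained its shellability from a polytope of
pseudo-triangulations.  For points in general position, A.\ Lubiw, Z.\
Mas\'arov\'a and U.\ Wagner \cite{LMW} gave a shelling based on the theory of
constrained Delaunay triangulations, and deduced that the complex is a ball.
Thus shellability is not new, and our overall plan is that of \cite{LMW}.  What
we add is an order whose shelling property can be checked from scratch in three
paragraphs, with no polytope, no Delaunay theory and no induction.

The ingredients of that check come from the study of flip graphs.  Flipping at
an extreme vertex goes back to the connectivity proofs of C.\ Lawson
\cite{Lawson} and of N.\ Dyn, I.\ Goren and S.\ Rippa \cite{DGR}, and it also
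appears in \cite{OS}.  Lexicographically improving flips were used to enumerate
triangulations by S.\ Bespamyatnikh \cite{Besp} and, with prescribed edges, by
N.\ Katoh and S.\ Tanigawa \cite{KT}.  We do not rely on any result of these
papers.

\begin{Definition}
Rotate $P$ so that no two vertices lie on a vertical line, and name the
vertices $x_1,\ldots,x_n$ from left to right.  Let $\deg_T(x)$ be the number of
diagonals of the triangulation $T$ that end at $x$.  A {\em degree order} lists
the triangulations in increasing lexicographic order of the sequences
\[(\deg_T(x_1),\ldots,\deg_T(x_n)),\]
with ties broken arbitrarily.
\end{Definition}

For example, take a convex pentagon with vertices $x_i=(i,i^2)$, and write $ij$
for $[x_i,x_j]$.  The degree order is
\[\{25,35\},\quad \{24,25\},\quad \{13,35\},\quad \{14,24\},\quad \{13,14\}.\]
The first four facets build a path one edge at a time, and the last closes it
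to a circle.

Recall that a linear order on the facets of a pure complex is a
\textit{shelling} if, whenever $S$ precedes $T$, there is an element
$d\in T\setminus S$ such that $T\setminus\{d\}$ lies in a facet preceding $T$.

\begin{Theorem}\label{shelling}
For every polygonal region $P$, any degree order is a shelling of $\theta(P)$.
\end{Theorem}

Our one topological tool is the following standard fact.  A \textit{ridge} of a
pure complex is a face obtained by removing one element from a facet.

\begin{Theorem}\label{DK}{\rm (G.\ Danaraj and V.\ Klee, \cite{DK}; see also
\cite[Theorem 11.4]{Bjorner})}
Let $\Sigma$ be a finite pure $m$-dimensional simplicial complex that has a
shelling, and in which every ridge lies in at most two facets.  If every ridge
lies in two facets, then $\Sigma$ is a piecewise linear $m$-sphere.  Otherwise
$\Sigma$ is a piecewise linear $m$-ball, whose boundary is the union of the
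ridges lying in only one facet.
\end{Theorem}

The condition on ridges holds for $\theta(P)$.  Indeed, removing a diagonal $d$
from a triangulation $T$ merges two triangles into a quadrilateral, and only a
diagonal of this quadrilateral can complete $T\setminus\{d\}$.  If the angles
of the quadrilateral at both ends of $d$ are less than $\pi$, we may
\textit{flip} $d$, that is, replace it by the other diagonal, and
$T\setminus\{d\}$ lies in exactly two facets.  Otherwise it lies only in $T$.

\medskip
\textbf{Proof of Theorem \ref{shelling}:}
Suppose that $S$ precedes $T$, and let $v$ be the leftmost vertex at which $S$
and $T$ have different sets of diagonals.  At each vertex to the left of $v$
they have the same diagonals, hence the same triangles and the same degree.
Therefore $\deg_S(v)\leq\deg_T(v)$, and so some diagonal of $T$ at $v$ is not
in $S$.  This diagonal leaves $v$ through the interior of a triangle
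$\Delta=vyz$ of $S$.  Let $[v,p_1],\ldots,[v,p_k]$ be all the diagonals of $T$
that do so, in angular order from $y$ to $z$.  None of them is in $S$, and the
vertices $p_1,\ldots,p_k$ lie outside $\Delta$, since they are not its corners.
Denote the triangles of $T$ bordering these diagonals by $vp_ip_{i+1}$, for
$0\leq i\leq k$.

The ray from $v$ through $y$ meets $[p_0,p_1]$ in a point $y'\neq p_1$.  We
have $y'\in[v,y]$, for otherwise $y$ would lie in the triangle $vp_0p_1$
without being one of its corners.  Likewise $[v,z]$ meets $[p_k,p_{k+1}]$ in a
point $z'\neq p_k$.  Consider the polygon $K=v\,y'p_1\cdots p_k\,z'$, the part
of these $k+1$ triangles that lies in the angle $yvz$; see
Figure~\ref{fig}.  The convex set $\Delta$ contains $v$, $y'$ and $z'$ but not
all of $K$.  Hence some $p_i$ with $1\leq i\leq k$ is an extreme point of the
convex hull of $K$, and the angle of $K$ at $p_i$ is less than $\pi$.  This is
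also the angle at $p_i$ of the quadrilateral $Q=v\,p_{i-1}p_ip_{i+1}$.

Since $[v,p_i]\notin S$, the two triangles of $T$ that form $Q$ are not
triangles of $S$, so neither has a corner to the left of $v$.  Thus $p_{i-1}$,
$p_i$ and $p_{i+1}$ lie strictly to the right of $v$, and the angle of $Q$ at
$v$ is less than $\pi$ as well.  We may therefore flip
$d=[v,p_i]\in T\setminus S$.  The flip lowers the degree of $v$ and changes no
degree to the left of $v$, so it yields a facet that precedes $T$ and contains
$T\setminus\{d\}$. \qed

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\coordinate (v) at (0,0);
\coordinate (y) at (3,1.8);
\coordinate (z) at (3,-1.8);
\coordinate (p0) at (1,1.5);
\coordinate (p1) at (4.6,0.5);
\coordinate (p2) at (4,-0.7);
\coordinate (p3) at (1.2,-1.4);
\coordinate (yy) at (2.025,1.215);
\coordinate (zz) at (2,-1.2);
\fill[black!12] (v)--(yy)--(p1)--(p2)--(zz)--cycle;
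\draw (v)--(p0)--(p1)--(p2)--(p3)--cycle;
\draw (v)--(p1) (v)--(p2);
\draw[dashed,thick] (v)--(y)--(z)--cycle;
\foreach \q in {v,y,z,p0,p1,p2,p3} \fill (\q) circle (1.5pt);
\foreach \q in {yy,zz} \draw[fill=white] (\q) circle (1.5pt);
\node[left] at (v) {$v$};
\node[right] at (y) {$y$};
\node[right] at (z) {$z$};
\node[above] at (p0) {$p_0$};
\node[right] at (p1) {$p_1$};
\node[right] at (p2) {$p_2$};
\node[below] at (p3) {$p_3$};
\node[above] at (yy) {$y'$};
\node[below] at (zz) {$z'$};
\end{tikzpicture}
\end{center}
\caption{The triangle $\Delta$ of $S$ (dashed), the triangles of $T$ (solid)
and the polygon $K$ (shaded), for $k=2$.}
\label{fig}
\end{figure}

\medskip
\textbf{Proof of Theorems \ref{polygon} and \ref{region}:}
For a triangle we have $\theta(P)=\{\emptyset\}=S^{-1}$, so assume $n\geq 4$.
By Theorems \ref{shelling} and \ref{DK}, $\theta(P)$ is a sphere or a ball of
dimension $n+3h-4$.  If $P$ is a convex $n$-gon, then every diagonal of every
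triangulation can be flipped, and $\theta(P)$ is a sphere.

Suppose instead that $P$ has a reflex vertex $x$, and let $\sigma$ be any face
with no diagonal ending at $x$, for instance the empty face.  Among the
triangulations containing $\sigma$, choose $T$ with $\deg_T(x)$ smallest.  As
$x$ is reflex, $T$ has a diagonal $d$ at $x$.  It cannot be flipped, since a
flip would keep $\sigma$ and lower the degree of $x$.  So the ridge
$T\setminus\{d\}$, which contains $\sigma$, lies in only one facet.  Hence
$\theta(P)$ is a ball with $\sigma$ in its boundary.  This proves
Theorem~\ref{polygon}.

Finally, if $P$ has a hole, then the extreme points of the convex hull of that
hole are reflex vertices of $P$, and there are at least three of them.  In
particular $\theta(P)$ is a ball.  Any diagonal $e$ misses one of these three
vertices, and taking $x$ to be that vertex and $\sigma=\{e\}$ places $e$ on the
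boundary of $\theta(P)$.  This proves Theorem~\ref{region}. \qed

\end{document}
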